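\documentclass[11pt]{article} 
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{One dimensional Stark resonances at small field\\ from a single Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Froese--Herbst classification of the resonances of $-d^2/dx^2+V(x)+fx$ as $f\downarrow0$, together with their asymptotics. The connection formula for the Airy function turns the resonance condition into an exact scalar equation. Its coefficients are smooth down to $f=0$, where they become the scattering coefficients of $V$. All four families of resonances are read off from this equation.
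\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is a short proof of the theorem of Froese and Herbst \cite{FH} on the resonances of
$$H_f=-d^2/dx^2+V(x)+fx$$
as $f\downarrow0$. The potential $V$ is real, bounded and measurable. It vanishes outside $(-L,L)$ and is not zero almost everywhere. We write $H$ for the operator with $f=0$. That an arbitrarily weak field can destroy a resonance was shown for finite rank models in \cite{HR,JY}. It was shown for a pair of delta functions in \cite{HM}, where the two half lines below already appear. The regime of fixed field and high energy is studied in \cite{K1,K2}. As far as we know, \cite{FH} contains the only earlier proof for general $V$.

By a resonance we mean a pole, in the open lower half plane, of the kernel of $(H_f-z)^{-1}$ continued from $\Im z>0$. We write $z=k^2$ with $-\pi/2<\arg k<0$ and also call $k$ a resonance. Up to a factor $-2ik$, the function
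$$F(k)=\int e^{-ikx}\big(V-V(H-k^2)^{-1}V\big)e^{-ikx}\,dx$$
is the analytic continuation of a reflection coefficient of $V$.

\begin{theorem}[Froese--Herbst]\label{main}
As $f\downarrow0$, the resonances of $H_f$ approach the following four sets.
\begin{enumerate}
\item[1)] The half line $[0,\infty)$, along which they form a string with spacing of order $f$ (Section \ref{lines}).
\item[2)] The half line $e^{-2\pi i/3}[0,\infty)$, along which they form a second such string (Section \ref{lines}).
\item[3)] The points $k^2$ with $F(k)=0$ and $-\pi/3<\arg k<0$ (Section \ref{zeros}).
\item[4)] The eigenvalues of $H$. Each produces one resonance, with exponentially small imaginary part (Section \ref{eigen}).
\end{enumerate}
More precisely, the distance from any point of these sets to the set of resonances tends to zero. Every other point of the closed lower half plane has a neighborhood which contains no resonance for small $f$ (Section \ref{free}).
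\end{theorem}

The quantitative form of this result consists of Theorems \ref{tfree}--\ref{tlines} below, which cover Theorems 5, 6, 13, 16, 17, 18 and 20 of \cite{FH}. We also allow multiple zeros of $F$ in 3). Two constants and one remainder estimate in \cite{FH} need correction, as explained at the end of Section \ref{lines}. The supplementary results of \cite{FH} on complex $f$ and on higher dimensions are not considered here.

The proof in \cite{FH} changes method from region to region. It uses a Birman--Schwinger operator, a Mourre estimate, weighted resolvent expansions, an argument of Howland for the widths, Weierstrass preparation, and a steepest descent analysis of the Airy function near its oscillatory direction. We need none of these. We apply the Airy connection formula \emph{before} making any approximation, so that only non-oscillatory Airy functions occur, and each of those is a Gaussian integral. The result is one exact equation, (\ref{eq}) below. Everything follows from it by Hurwitz's theorem, the implicit function theorem and one contraction.

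Several ingredients are borrowed. Matching Airy functions across the support of $V$, and iterating the logarithm of the matching condition, are used near the two half lines in \cite[Sections 6 and 7]{FH}. Approximate two term versions of (\ref{eq}) occur in \cite{FH,HM}. The Gaussian integral is classical \cite{C,Ho} and also appears in \cite[Section 9]{FH}. Computing widths from the differential equation goes back at least to \cite{HS}. Our separation of real and imaginary parts in Section \ref{eigen} is a scalar counterpart of the argument of Howland used in \cite{FH}.

\section{The resonance equation}\label{equation}

Let $f\ge0$ and let $u,v$ solve the equation without potential, $-u''+fxu=k^2u$. Denote by $u^-$ the solution of
\begin{equation}\label{ode}
-\psi''+(V+fx)\psi=k^2\psi
\end{equation}
which equals $u$ for $x\le-L$, and by $v^+$ the solution which equals $v$ for $x\ge L$. With $W(\phi,\psi)=\phi\psi'-\phi'\psi$, define the bilinear form
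$$[u,v]=W(u^-,v^+).$$

For $f>0$ put $\omega=e^{2\pi i/3}$ and
$$A_n(x)=\Ai\big(\omega^nf^{-2/3}(fx-z)\big),\qquad n=0,\pm1 .$$
These solve the equation without potential, are entire in $z$, and satisfy the connection formula \cite[9.2.12]{DLMF}
\begin{equation}\label{conn}
A_0+\omega A_1+\bar\omega A_{-1}=0 .
\end{equation}
If $\Im z>0$, then $A_1$ is square integrable at $-\infty$ and $A_0$ at $+\infty$ (Appendix \ref{airy}). By the usual formula for a Green's function \cite[Chapter 9]{T}, the resolvent kernel is
$$-A_1^-(x)A_0^+(y)/[A_1,A_0],\qquad x\le y .$$
Numerator and denominator are entire in $z$, and for each $z$ the numerator is nonzero for almost all $(x,y)$. Hence \emph{the resonances are the zeros of $[A_1,A_0]$ in the lower half plane}. We count them with their multiplicity as zeros. Multiplying the kernel by $V_1(x)V_2(y)$ with $V_1V_2=V$, as in \cite{FH}, does not change the poles.

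For $f=0$, define $a(k)$ and $b(k)$ by $(e^{-ikx})^-=a(k)e^{-ikx}+b(k)e^{ikx}$ for $x\ge L$. They are analytic for $k\ne0$, and evaluating Wronskians at $x=L$ gives
\begin{equation}\label{brackets}
\begin{gathered}
{}[e^{-ikx},e^{-ikx}]=-2ik\,b(k),\qquad [e^{-ikx},e^{ikx}]=2ik\,a(k),\\
[e^{ikx},e^{-ikx}]=-2ik\,a(-k).
\end{gathered}
\end{equation}
The following standard facts are proved in Appendix \ref{scat}.

\begin{lemma}\label{jost}
\begin{enumerate}
\item[(i)] $|a(k)|^2=1+|b(k)|^2$ for real $k\ne0$, and $b$ is not identically zero.
\item[(ii)] The eigenvalues of $H$ are negative. They are the numbers $-\kappa_0^2$, where $\kappa_0$ is a zero with $\Re\kappa_0>0$ of
$$w(\kappa)=[e^{\kappa x},e^{-\kappa x}]=-2\kappa\,a(i\kappa).$$
If the real normalized eigenfunction $\Phi$ equals $c_\pm e^{\mp\kappa_0x}$ for $\pm x\ge L$, then
$$w'(\kappa_0)=-\frac{2\kappa_0}{c_-c_+},\qquad \int Ve^{-\kappa_0x}\Phi\,dx=-2\kappa_0c_- .$$
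\item[(iii)] $F(k)=2ik\,b(k)/a(-k)$.
\end{enumerate}
\end{lemma}

Call a function of $k\in\Omega$ and $f\ge0$ \emph{regular} if it has the form $g(k,\sqrt f)$, where $g\in C^\infty(\Omega\times\mathbb R)$ is analytic in the first variable and even in the second. We use three properties of this notion.
\begin{itemize}
\item A regular function and its $k$ derivatives have asymptotic Taylor expansions in integer powers of $f$, locally uniformly in $k$.
\item If $c$ is analytic and $\Re c>0$, then $e^{-c(k)/f}$, extended by $0$ at $f=0$, is regular with zero Taylor series.
\item A simple zero at $f=0$ of a regular function continues to a locally unique simple zero $k(f)$. This is the implicit function theorem. The zero is smooth in $\sqrt f$, and even by uniqueness, so it too has an expansion in powers of $f$.
\end{itemize}

All our small field estimates rest on the next lemma, whose proof in Appendix \ref{airy} is a change of variable.

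\begin{lemma}\label{gauss}
For $\Re\kappa>0$, $x\in\mathbb C$ and $f\ge0$ let
$$U(x,\kappa,f)=\sqrt{\kappa/\pi}\;e^{-\kappa x}\int_{\mathbb R}e^{-\kappa t^2+i\sqrt f\,(t^3/3+xt)}\,dt .$$
Then $U$ and $\partial_xU$ are regular in $(\kappa,f)$, and $U(x,\kappa,0)=e^{-\kappa x}$. Each Taylor coefficient of $U$ in $f$ is $e^{-\kappa x}$ times a polynomial in $x$ with coefficients analytic in $\kappa$. For $f>0$,
$$\Ai\big(f^{-2/3}(fx+\kappa^2)\big)=\frac{f^{1/6}}{2\sqrt{\pi\kappa}}\,e^{-2\kappa^3/3f}\,U(x,\kappa,f).$$
\end{lemma}

Apply the lemma to $A_n$, with $\omega^nx$ in place of $x$ and $\kappa^2=-\omega^nk^2$. This gives three solutions, each defined in the sector where its $\kappa$ has positive real part:
\begin{align*}
u_0(x)&=U(x,ik,f), & -\pi&<\arg k<0,\\
u_1(x)&=U(\omega x,e^{-i\pi/6}k,f), & -\pi/3&<\arg k<2\pi/3,\\
u_{-1}(x)&=U(\bar\omega x,e^{i\pi/6}k,f), & -2\pi/3&<\arg k<\pi/3 .
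\end{align*}
At $f=0$ we have $u_0=u_1=e^{-ikx}$ and $u_{-1}=e^{ikx}$. For $f>0$,
\begin{equation}\label{norm}
A_0=Nu_0,\qquad \omega A_1=-Nu_1,\qquad \bar\omega A_{-1}=-iNE^{-1}u_{-1},
\end{equation}
where
$$E=e^{4ik^3/3f},\qquad N=\frac{f^{1/6}e^{-i\pi/4}}{2\sqrt{\pi k}}\,e^{2ik^3/3f}.$$

The sectors
$$\Omega_1=\{|\arg k|<\pi/3\},\qquad \Omega_2=\{-2\pi/3<\arg k<0\}$$
together cover $-\pi/2\le\arg k\le0$. In each of them two of the $u_n$ are defined, and (\ref{conn}) supplies the remaining Airy function:
\begin{equation}\label{third}
A_0=N(u_1+iE^{-1}u_{-1})\ \text{ in }\Omega_1,\qquad \omega A_1=-N(u_0-iE^{-1}u_{-1})\ \text{ in }\Omega_2 .
\end{equation}
By bilinearity, $\omega[A_1,A_0]=2ikN^2(\beta-i\alpha E^{-1})$ in both sectors, where
\begin{align*}
2ik\beta&=-[u_1,u_1], & 2ik\alpha&=[u_1,u_{-1}] &&\text{in }\Omega_1,\\
2ik\beta&=-[u_0,u_0], & 2ik\alpha&=-[u_{-1},u_0] &&\text{in }\Omega_2 .
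\end{align*}
The matrix carrying the Cauchy data of (\ref{ode}) from $-L$ to $L$ is entire in $(k,f)$, so these brackets are regular. Their values at $f=0$ are given by (\ref{brackets}). This proves

\begin{proposition}\label{prop}
In each of $\Omega_1$ and $\Omega_2$ the resonances, with their multiplicities, are determined by
\begin{equation}\label{eq}
\beta(k,f)\,e^{4ik^3/3f}=i\,\alpha(k,f).
\end{equation}
The functions $\alpha$ and $\beta$ are regular. In both sectors $\beta(k,0)=b(k)$, while $\alpha(k,0)=a(k)$ in $\Omega_1$ and $\alpha(k,0)=a(-k)$ in $\Omega_2$.
\end{proposition}

\section{Regions free of resonances}\label{free}

Let $\Gamma_1$ and $\Gamma_2$ be the rays $\arg k=0$ and $\arg k=-\pi/3$, without the origin. Let $\Delta(k)$ be the distance from $k$ to $\Gamma_1\cup\Gamma_2$, and put $d(z)=\operatorname{dist}(z,\sigma(H))$.

\begin{theorem}\label{tfree}
For each $\delta>0$ there is a constant $C$ such that, for $0<f\le1$, every resonance with $\delta\le|k|\le\delta^{-1}$ satisfies
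\begin{align}
|F(k)|&\le C\big(f+e^{-8|k|^2\Delta(k)/3f}\big) &&\text{if }\arg k\ge-\pi/3,\label{in1}\\
d(k^2)&\le C\big(f+e^{-8|k|^2\Delta(k)/3f}\big) &&\text{if }\arg k\le-\pi/3.\label{in2}
\end{align}
\end{theorem}

\begin{proof}
The angle $\varphi$ between $k$ and the nearer ray is at most $\pi/6$, so $\sin3\varphi\ge2\sin\varphi$. Therefore
$$\big|\log|E|\big|=\frac{4|k|^3\sin3\varphi}{3f}\ge\frac{8|k|^2\Delta(k)}{3f}.$$
Moreover $|E|\ge1$ in the case (\ref{in1}) and $|E|\le1$ in the case (\ref{in2}).

Use (\ref{eq}) in $\Omega_1$ if $\arg k\ge-\pi/6$, and in $\Omega_2$ otherwise. In the first case of the theorem it gives $|b(k)|\le C(f+|E|^{-1})$. In the second it gives $|a(-k)|\le C(f+|E|)$. By Lemma \ref{jost}, $a(-k)$ has no zero for $-\pi/3\le\arg k\le0$, so $|F|\le C|b|$ in the first case. In the second, the zeros of $a(-k)$ are simple and their squares are eigenvalues of $H$, so $d(k^2)\le C|a(-k)|$.
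\end{proof}

In particular, fix $\delta,C_1>0$ and take $C_0$ large. For small $f$ there is then no resonance with $\delta\le|k|\le\delta^{-1}$ in any of the following sets:
\begin{enumerate}
\item[(a)] $\arg k\ge-\pi/3$, \ $\Delta(k)\ge C_0f$, \ $|F(k)|\ge C_1$;
\item[(b)] $\arg k\ge-\pi/3$, \ $\Delta(k)\ge 3f\log(1/f)/8|k|^2$, \ $|F(k)|\ge C_0f$;
\item[(c)] $\arg k\le-5\pi/12$, \ $d(k^2)\ge C_0f$;
\item[(d)] $-\pi/2+\delta\le\arg k\le-\pi/3$, \ $\Delta(k)\ge C_0f$.
\end{enumerate}
In \cite[Theorem 5]{FH}, parts (i) and (v) follow from (a), parts (ii) and (vi) from (b), part (iii) from (c), and part (iv) from (d). For the constant in (vi), see the end of Section \ref{lines}.

\section{Zeros of the reflection coefficient}\label{zeros}

\begin{theorem}\label{tzeros}
Let $-\pi/3<\arg k_0<0$, and suppose that $F$ has a zero of order $m\ge1$ at $k_0$. For small $f$, a small fixed disc about $k_0$ contains exactly $m$ resonances, and they are within $O(f^{1/m})$ of $k_0$. If $m=1$, the resonance has an asymptotic expansion in powers of $f$.
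\end{theorem}

\begin{proof}
Near $k_0$ we have $\Re(ik^3)>0$. Hence $\beta-i\alpha E^{-1}$ is regular and equals $b$ at $f=0$. By Lemma \ref{jost}, $b$ has a zero of order $m$ at $k_0$. Hurwitz's theorem gives the number of resonances, (\ref{in1}) gives their distance from $k_0$, and the implicit function theorem gives the expansion.
\end{proof}

\section{Resonances near the eigenvalues of $H$}\label{eigen}

\begin{theorem}\label{teigen}
Let $\lambda_0=-\kappa_0^2$ be an eigenvalue of $H$, with $\Phi$ and $c_\pm$ as in Lemma \ref{jost}. For small $f$ there is exactly one resonance $\lambda(f)$ near $\lambda_0$, and it is simple. It has an asymptotic expansion $\sum\lambda_nf^n$ whose coefficients are the real Rayleigh--Schr\"odinger coefficients. In particular $\lambda_1=(\Phi,x\Phi)$. Moreover
$$-\Im\lambda(f)=\kappa_0c_-^2\exp\Big(-\frac4{3f}(-\lambda_0-\lambda_1f)^{3/2}\Big)\big(1+O(f)\big),$$
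and $\kappa_0c_-^2=(Ve^{-\kappa_0x},\Phi)^2/4\kappa_0$.
\end{theorem}

\begin{proof}
Put $k=-i\kappa$ with $\kappa$ near $\kappa_0$. Then $k\in\Omega_2$, and $E=e^{-4\kappa^3/3f}$ is regular with zero Taylor series. By (\ref{third}), $A_1$ is a nonzero multiple of
$$v=u_{-1}+iEu_0 .$$
So we seek the zeros of $D(\kappa,f)=[v,u_0]$. This function is regular and $D(\kappa,0)=w(\kappa)$. Since $w'(\kappa_0)\ne0$, there is a unique zero $\kappa(f)$ near $\kappa_0$. It is simple, and $\lambda(f)=-\kappa(f)^2$ has an expansion $\sum\lambda_nf^n$.

To identify the coefficients, let $\psi=u_0^+$ with $\kappa=\kappa(f)$. It equals $u_0$ for $x\ge L$ and $c(f)v$ for $x\le-L$, where $c(f)=\psi(-L)/v(-L)$. The functions $\psi$, $\psi'$ and $c$ are smooth and even in $\sqrt f$. Let $\sum\psi_nf^n$ be the Taylor series of $\psi$, so that $\psi_0=\Phi/c_+$. The term $iEu_0$ does not contribute to this series. Hence, by Lemma \ref{gauss}, $\psi_n$ is a polynomial times $e^{-\kappa_0|x|}$ on each side of $[-L,L]$. After multiplying the series by a scalar formal power series, we may assume that $\psi_0=\Phi$ and $(\Phi,\psi_n)=0$ for $n\ge1$. Comparing powers of $f$ in (\ref{ode}) gives
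$$(H-\lambda_0)\psi_n=-x\psi_{n-1}+\sum_{m=1}^n\lambda_m\psi_{n-m},$$
with every $\psi_n$ in the domain of $H$. This is the Rayleigh--Schr\"odinger recursion. It determines $\lambda_n=(\Phi,x\psi_{n-1})$ and $\psi_n$ successively, and they are real.

We turn to the width. For real $\kappa$ we have $N>0$, the function $A_0$ is real, and $\omega A_1$ is the complex conjugate of $\bar\omega A_{-1}$. Thus $u_0$ is real, and (\ref{conn}) says that $\Re(\bar\omega A_{-1})=-A_0/2$. By (\ref{norm}) this means $\Im u_{-1}=-Eu_0/2$. So $\Im v=Eu_0/2$, and
\begin{equation}\label{imD}
\Im D(\kappa,f)=\tfrac12e^{-4\kappa^3/3f}\,[u_0,u_0]\qquad(\kappa\text{ real}).
\end{equation}
At $(\kappa,f)=(\kappa_0,0)$ we have $u_0^+=\Phi/c_+$, and evaluation at $x=-L$ gives $[u_0,u_0]=2\kappa_0c_-/c_+$.

Write $\kappa(f)=\mu+i\nu$ with $\mu,\nu$ real. Since $\kappa(f)=\kappa_0+O(f)$,
$$D(\mu,f)=D(\mu,f)-D(\mu+i\nu,f)=-i\nu\big(w'(\kappa_0)+O(f)\big).$$
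Take imaginary parts, and use (\ref{imD}) and $w'(\kappa_0)=-2\kappa_0/(c_-c_+)$. The result is
$$\nu=\tfrac12c_-^2\,e^{-4\mu^3/3f}\big(1+O(f)\big).$$
The formula for the width follows, because $\Im\lambda(f)=-2\mu\nu$ and $\mu^2=-\lambda_0-\lambda_1f+O(f^2)$. In particular $\lambda(f)$ does lie in the lower half plane. The last identity of the theorem follows from Lemma \ref{jost}(ii).
\end{proof}

\section{Resonances near the lines $\arg k=0$ and $\arg k=-\pi/3$}\label{lines}

The two rays can be treated together. Let $\Gamma$ be $\Gamma_1$ or $\Gamma_2$, and use Proposition \ref{prop} in $\Omega_1$ or $\Omega_2$ respectively. By Lemma \ref{jost}, $\alpha(k,0)\ne0$ on $\Gamma$. Thus near a compact segment of $\Gamma$, and for small $f$, equation (\ref{eq}) reads
\begin{equation}\label{eqR}
e^{-4ik^3/3f}=R_f(k),\qquad R_f=-i\beta/\alpha=R+O(f),
\end{equation}
where
$$R(k)=-i\,\frac{b(k)}{a(k)}\ \text{ for }\Gamma_1,\qquad R(k)=-i\,\frac{b(k)}{a(-k)}=-\frac{F(k)}{2k}\ \text{ for }\Gamma_2 .$$
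The zeros of $R$ on $\Gamma$ are isolated. Choose $\log R$ continuous on each interval of $\Gamma$ where $R\ne0$. Since $R$ is analytic, $\Im\log R$ is bounded on compact segments. For $j=1,2,\dots$ define $k_j\in\Gamma$ and $r_j$ by
$$|k_j|=(3\pi fj/2)^{1/3},\qquad r_j=|R(k_j)| .$$
The $k_j$ are the points of $\Gamma$ at which $E=1$. Finally put $\tau=f\log^2(1/f)$.

\begin{theorem}\label{tlines}
Let $I$ be a compact segment of $\Gamma$ and let $f$ be small. To each $k_j\in I$ with $r_j\ge\tau$ there corresponds a simple resonance $k(j)$. These resonances are distinct and, uniformly in $j$,
\begin{equation}\label{string}
k(j)=k_j+\frac{if}{4k_j^2}\log R(k_j)+O\Big(f^2\,\frac{1+|\log r_j|}{r_j}\Big).
\end{equation}
Each interior point of the segment $I$ is the center of a disc, independent of $f$, in which every resonance with $|R(k)|\ge2\tau$ is one of the $k(j)$.
\end{theorem}

\begin{proof}
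Use $\zeta=k^3$ as the coordinate near $\Gamma$, and put $h=3f/4$. Then $I$ becomes a real segment, the $k_j$ become points $s_j\in2\pi h\mathbb Z$, and (\ref{eqR}) becomes $e^{-i\zeta/h}=R_f(\zeta)$. Let $J$ be a slightly larger segment containing $I$ in its interior. In a fixed neighborhood of $J$ the derivatives $R_f'$ are bounded and
$$|R_f(\zeta)-R(\zeta')|\le C\big(f+|\zeta-\zeta'|\big).$$
Put $\varepsilon=f\log(1/f)$, so that $f=o(\varepsilon)$ and $\varepsilon=o(\tau)$, and let
$$Q=\{s+it:\ s\in J,\ |R(s)|\ge\tau/2,\ |t|\le\varepsilon\}.$$
On $Q$ we have $R_f(s+it)/R(s)=1+o(1)$. Adding the principal logarithm of this quotient to $\log R(s)$ gives a continuous logarithm $\ell$ of $R_f$ on $Q$, which is analytic in the interior. It satisfies $|\ell|\le\log(1/f)+C$ and $|\ell'|\le C/\tau$. So for small $f$,
$$h|\ell|\le\varepsilon,\qquad h|\ell'|\le\tfrac12\qquad\text{on }Q .$$
In $Q$ the resonance equation is equivalent to $\zeta-ih\ell(\zeta)\in2\pi h\mathbb Z$.

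Let $s_j\in I$ and $r_j\ge\tau$. The disc $B_j=\{|\zeta-s_j|\le\varepsilon\}$ lies in $Q$. The map $\zeta\mapsto s_j+ih\ell(\zeta)$ sends $Q$ into $B_j$ and is a contraction on $B_j$. Hence $\zeta-ih\ell(\zeta)=s_j$ has exactly one solution $\zeta(j)$ in $Q$. It is simple because $1-ih\ell'\ne0$, and different $j$ give different solutions. The corresponding $z$ lies in the lower half plane. This is clear for $\Gamma_2$, and for $\Gamma_1$ it follows from $\Im\zeta=h\log|R_f(\zeta)|$ and $|b/a|<1$.

Put $\Lambda_j=1+|\log r_j|$. On $B_j$ the modulus of $R_f$ is comparable to $r_j$. Therefore $\zeta(j)-s_j=O(f\Lambda_j)$, and in
\begin{equation}\label{exact}
\zeta(j)=s_j+ih\ell(s_j)+ih\int_{s_j}^{\zeta(j)}\frac{R_f'}{R_f}\,d\zeta
\end{equation}
the last term is $O(f^2\Lambda_j/r_j)$. Also $\ell(s_j)=\log R(s_j)+O(f/r_j)$. Taking cube roots,
$$k(j)=k_j+\frac{\zeta(j)-s_j}{3k_j^2}+O(f^2\Lambda_j^2),$$
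and (\ref{string}) follows since $\Lambda_j\le C/r_j$.

Conversely, let $\zeta$ be a resonance in a small fixed disc about an interior point of $I$, with $|R(\zeta)|\ge2\tau$. Then $\tau\le|R_f(\zeta)|\le C$, so $|\Im\zeta|=h\big|\log|R_f(\zeta)|\big|\le\varepsilon$ and $\zeta\in Q$. The point $\zeta-ih\ell(\zeta)$ belongs to $2\pi h\mathbb Z$ and is within $\varepsilon$ of $\zeta$. It is therefore some $s_j\in I$ with $r_j\ge2\tau-C\varepsilon\ge\tau$. Thus $\zeta=\zeta(j)$.
\end{proof}

Let $k_0\in\Gamma$. If $R(k_0)\ne0$, the theorem describes all the resonances in a disc about $k_0$, and the remainder in (\ref{string}) is $O(f^2)$. Their linear density is $2|k_0|^2/\pi f$ to leading order. This gives Theorems 17 and 20 of \cite{FH}, where the function called $iG$ is $R$ on $\Gamma_1$ and $1/R$ on $\Gamma_2$.

Suppose instead that $R$ has a zero of order $p$ at $k_0$, and put $\rho_j=|k_j-k_0|$. Near $k_0$, $|R(k)|$ is comparable to $|k-k_0|^p$. So for small $\delta$ and any $\gamma\in(0,1)$, the theorem constructs the string in
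$$f^{(1-\gamma)/p}\le|k-k_0|\le\delta$$
and shows that there are no other resonances in this annulus. This is Theorem 18 of \cite{FH} and its analogue on $\Gamma_2$. Here $\varepsilon=o(\rho_j)$ and $f=o(r_j)$, so on $B_j$
\begin{equation}\label{logder}
\frac{R_f'}{R_f}=\frac{p+o(1)}{s_j-k_0^3}+O(1).
\end{equation}
Keeping the term $\ell(s_j)=\log R_f(k_j)$ in (\ref{exact}), we obtain the refinement
\begin{equation}\label{refined}
k(j)=k_j+\frac{if}{4k_j^2}\log R_f(k_j)+O\Big(\frac{f^2\log(1/f)}{\rho_j}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The points $z_0$ whose distance to the resonances tends to zero form a closed set. By Theorem \ref{tlines} this set contains $k^2$ for every $k\in\Gamma_1\cup\Gamma_2$ with $R(k)\ne0$. It therefore contains both closed half lines. By Theorems \ref{tzeros} and \ref{teigen} it contains the points in 3) and 4). Near any other point of the closed lower half plane, the left side of (\ref{in1}) or (\ref{in2}), whichever applies, is bounded below, while the right side tends to zero.
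\end{proof}

Our formulas differ from those printed in \cite{FH} in three places.
\begin{enumerate}
\item In Theorem 20 of \cite{FH}, $(3\pi fj)^{1/3}$ should read $(3\pi fj/2)^{1/3}$, as in Section 6 of that paper.
\item Part (vi) of Theorem 5 of \cite{FH} has the constant $1/8$, where part (ii) and our set (b) have $3/8$. If $F$ has no zero on $\Gamma_2$, the printed version also follows from (\ref{in1}), since $|F|$ is then bounded below near compact segments of $\Gamma_2$. If $F$ has such a zero, the printed version fails. Indeed, choose $j$ with $r_j$ comparable to $f^{3/4}$. By (\ref{string}), $k(j)$ lies between the rays, at distance $(3/16+o(1))f\log(1/f)/|k_j|^2$ from $\Gamma_2$, and $|F(k(j))|$ is comparable to $f^{3/4}$.
\item The display before Theorem 18 of \cite{FH} is (\ref{refined}) with remainder $O(f^2\log^2(1/f))$. This follows from (\ref{refined}) when $\rho_j\ge1/\log(1/f)$, but it does not hold uniformly in the annulus. If $\rho_j$ is comparable to $f^\theta$ with $0<\theta<1/p$, then by (\ref{logder}) the last term of (\ref{exact}) has exact order $f^{2-\theta}\log(1/f)$. The existence and completeness statements of that theorem are unaffected.
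\end{enumerate}

\section{Appendix -- The Airy function}\label{airy}

We use two classical facts \cite[Section 7.6]{Ho}, \cite[9.7.5]{DLMF}. For every $\xi\in\mathbb C$ and $c>0$,
$$\Ai(\xi)=\frac1{2\pi}\int_{\Im s=c}e^{i(s^3/3+\xi s)}\,ds .$$
Also $\Ai(\xi)\sim(2\sqrt\pi)^{-1}\xi^{-1/4}e^{-2\xi^{3/2}/3}$ as $\xi\to\infty$ with $|\arg\xi|\le\pi/2$.

The second fact shows that $A_0$ is square integrable at $+\infty$. For $x<0$ the argument of $\Ai$ in $A_1$ is $e^{-i\pi/3}f^{1/3}(|x|+z/f)$, so $|A_1(x)|\le Ce^{-\Im z\sqrt{|x|/f}}$ as $x\to-\infty$. This is square integrable if $\Im z>0$.

\begin{proof}[Proof of Lemma \ref{gauss}]
Take $\xi=f^{-2/3}(fx+\kappa^2)$ and integrate along the line $s=if^{-1/3}\kappa+f^{1/6}t$, $t\in\mathbb R$. On this line
$$i(s^3/3+\xi s)=-\frac{2\kappa^3}{3f}-\kappa x-\kappa t^2+i\sqrt f\,(t^3/3+xt),$$
which gives the stated identity. Now replace $\sqrt f$ in $U$ by a real variable. The Gaussian factor permits any number of differentiations under the integral sign, and the substitution $t\to-t$ shows that the integral is even in this variable. Its derivatives at $0$ are Gaussian integrals of powers of $i(t^3/3+xt)$. They are therefore polynomials in $x$ with coefficients analytic in $\kappa$.
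\end{proof}

\section{Appendix -- Scattering without the field}\label{scat}

\begin{proof}[Proof of Lemma \ref{jost}]
Here $f=0$.

(i) Evaluating $W((e^{-ikx})^-,(e^{ikx})^-)$ on both sides of the support of $V$ gives $a(k)a(-k)-b(k)b(-k)=1$. For real $k$ the two solutions are complex conjugates, so $|a|^2=1+|b|^2$.

The function $m(x,k)=e^{ikx}(e^{-ikx})^-$ is entire in $k$, and
$$m(x,k)=1+\int_{-L}^x\frac{e^{2ik(x-y)}-1}{2ik}V(y)m(y,k)\,dy,\qquad a(k)=1-\frac1{2ik}\int Vm\,dy .$$
For $\Im k\ge0$ the kernel is bounded by $|V(y)|/|k|$, so $m\to1$ and $a\to1$ as $k\to\infty$ in that half plane. In the same way $e^{ikx}(e^{-ikx})^+\to1$ as $k\to\infty$ with $\Im k\le0$. If $b$ were identically zero, we would have
$$(e^{-ikx})^-=a(k)(e^{-ikx})^+=(e^{-ikx})^+/a(-k).$$
Then $m\to1$ in both half planes, so $m=1$ by Liouville's theorem. This forces $V=0$ almost everywhere, contrary to assumption.

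(ii) For $z\ge0$ no nonzero solution is square integrable at infinity. For $z=-\kappa^2$ with $\Re\kappa>0$, the solutions square integrable at $-\infty$ and at $+\infty$ are the multiples of $\phi_-=(e^{\kappa x})^-$ and $\phi_+=(e^{-\kappa x})^+$. So the eigenvalues are simple and correspond to the zeros of $w$. The resolvent kernel of $H$ is $-\phi_-(x)\phi_+(y)/w(\kappa)$ for $x\le y$, and $\phi_\pm=\Phi/c_\pm$ at $\kappa_0$. By the spectral theorem this kernel differs from $\Phi(x)\Phi(y)/(\kappa^2-\kappa_0^2)$ by a function analytic at $\kappa_0$. Comparing the two gives $w'(\kappa_0)=-2\kappa_0/(c_-c_+)$.

Every solution $\psi$ of (\ref{ode}) satisfies
\begin{equation}\label{green}
\frac{d}{dx}W(e^{-ikx},\psi)=Ve^{-ikx}\psi .
\end{equation}
Integrating this over $[-L,L]$ with $ik=\kappa_0$ and $\psi=\Phi$ gives the second formula.

(iii) Let $\Im k<0$ and $k^2\notin\sigma(H)$. The function $\psi=e^{-ikx}-(H-k^2)^{-1}Ve^{-ikx}$ solves (\ref{ode}). It is a multiple of $e^{-ikx}$ for $x\ge L$, and it equals $e^{-ikx}+re^{ikx}$ for $x\le-L$, with some constant $r$. Since the coefficient of $e^{ikx}$ on the right vanishes, $b(k)+r\,a(-k)=0$. Integrating (\ref{green}) gives
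$$F(k)=\int Ve^{-ikx}\psi\,dx=-2ikr=2ik\,b(k)/a(-k).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} E.~T. Copson, On the asymptotic expansion of Airy's integral, Proc. Glasgow Math. Assoc. 6 (1963), 113--115.

\bibitem{FH} R. Froese and I. Herbst, Resonances in the one dimensional Stark effect in the limit of small field, arXiv:1907.03333.

\bibitem{HS} E. Harrell and B. Simon, The mathematical theory of resonances whose widths are exponentially small, Duke Math. J. 47 (1980), 845--902.

\bibitem{HM} I. Herbst and R. Mavi, Can we trust the relationship between resonance poles and lifetimes?, arXiv:1511.03724.

\bibitem{HR} I. Herbst and J. Rama, Instability of pre-existing resonances under a small constant electric field, arXiv:1310.4745.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{JY} A. Jensen and K. Yajima, Instability of resonances under Stark perturbations, arXiv:1804.05620.

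\bibitem{K1} E. Korotyaev, Resonances for 1d Stark operators, J. Spectr. Theory 7 (2017), 699--732.

\bibitem{K2} E. Korotyaev, Asymptotics of resonances for 1d Stark operators, arXiv:1705.08072.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 9, Airy and Related Functions.

\bibitem{T} G. Teschl, Mathematical Methods in Quantum Mechanics, American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
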